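# A short proof that convex free semialgebraic sets have LMI representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton and McCullough proved that a bounded convex invertibility set of a symmetric noncommutative matrix polynomial is the solution set of one linear matrix inequality. We give a proof of about a page, using only linear algebra and the separation of a point from a convex set in Euclidean space. It needs neither boundedness nor symmetry, and it gives smaller pencils than the original proof. It also shows that a polynomial invertible on any open matrix convex set containing 0 stays invertible on an open free spectrahedron containing that set.

## 1. Introduction

### Notation and the theorem

Let $\mathbb S_n^g$ be the space of $g$-tuples of real symmetric $n\times n$ matrices, and let $\mathbb S^g=\bigsqcup_{n\ge1}\mathbb S_n^g$. The *levels* of a set $\mathcal C\subseteq\mathbb S^g$ are the sets $\mathcal C(n)=\mathcal C\cap\mathbb S_n^g$. We call $\mathcal C$ open or convex if every level is. Direct sums and conjugations of tuples are taken coordinatewise.

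A *polynomial* is a finite sum $p=\sum_w p_w w$ over words $w$ in noncommuting variables $x_1,\dots,x_g$, with real matrix coefficients. Its value at $X\in\mathbb S^g$ is $p(X)=\sum_w p_w\otimes w(X)$. Put $p^{\mathsf T}=\sum_w p_w^{\mathsf T}w^{\mathsf T}$, where $w^{\mathsf T}$ is the reversed word, and call $p$ *symmetric* if $p=p^{\mathsf T}$. For square $p$ with $p(0)$ invertible, let

$$\mathcal I_p=\{X\in\mathbb S^g: p(X)\text{ is invertible}\},$$

and let $\mathcal D_p(n)$ be the connected component of $0$ in $\mathcal I_p(n)$.

A *pencil* is a polynomial $A_0+\sum_jA_jx_j$, possibly rectangular. It is *monic* if $A_0=I$. For a monic symmetric pencil $L$ we have

$$\mathcal D_L=\{X: L(X)\succ0\},$$

because the right side is convex, contains $0$, and is open and closed in $\mathcal I_L$. Such a set is an *open free spectrahedron*.

For $\delta\times\delta$ polynomials we write $\nu_k=\delta(1+g+\dots+g^k)$. Throughout, $d\ge1$.

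**Theorem 1.** *Let $p$ be a $\delta\times\delta$ polynomial of degree at most $d$, with $p(0)$ invertible. Then $\mathcal D_p$ is convex if and only if $\mathcal D_p=\mathcal D_L$ for some monic symmetric pencil $L$. One can take $L$ of size $\nu_{d-1}$.*

### Previous results

Helton and McCullough [HM, Theorem 1.4] proved this equivalence for symmetric $p$ and bounded $\mathcal D_p$. Their pencil has size at most $\nu_d(\nu_d+1)/2$. When $p(0)=I$, they replace $\nu_d$ by $\nu_{\lfloor d/2\rfloor}$ in this bound [HM, Theorem 7.5]. Their proof has three parts:

1. $\mathcal D_p$ is matrix convex.
2. A refinement of the Effros–Winkler separation theorem [EW] gives a supporting pencil at each boundary point.
3. Finitely many pencils suffice. This is the hard part. It uses dominating boundary points, a Zariski-type closure, compactness and Noetherian induction.

Kriel [Kr, §4] gave a simplified proof, for matrix convex sets of the form $\{X:p(tX)\succ0\text{ for }0\le t\le1\}$. As described in the survey [V2, §4], it replaces the third part by an argument with Nash manifolds. It is the simplest earlier proof known to me.

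Helton, Klep, McCullough and Volčič [HKMV, Theorem 1.1] showed, over $\mathbb C$, how to extract $L$ from a minimal realization of $p^{-1}$. This bounds the size of $L$ by the size of that realization, but the existence of $L$ is taken from [HM]. It is also known that symmetry and boundedness can be dropped; see [HKMV, §1.1] and [V2, §4].

### What is new

The main contribution is the proof in Section 2. It uses no Effros–Winkler theorem, no boundary points, no compactness argument and no real algebraic geometry. We linearize $p$ and then apply ordinary separation to a single finite-dimensional cone that encodes all levels at once. Each separation produces a block of $L$ and removes at least one column of the linearization. No infinite family of pencils appears, so there is no counterpart to part 3.

The argument proves a more general statement, which is new as far as I know. Call $\mathcal C\subseteq\mathbb S^g$ a *free convex domain* if

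* every level $\mathcal C(n)$ is open, convex and contains $0$, and
* $\mathcal C$ is closed under direct sums and under conjugation by orthogonal matrices.

**Theorem 2.** *Let $\mathcal C$ be a free convex domain. Let $p$ be a $\delta\times\delta$ polynomial of degree at most $d$ that is invertible at every point of $\mathcal C$. Then there is a monic symmetric pencil $L$ of size $\nu_{d-1}$ with*

$$\mathcal C\subseteq\mathcal D_L\subseteq\mathcal I_p .$$

Here $\mathcal C$ need not be semialgebraic, and $\mathcal D_p$ need not be convex.

Section 3, which is not needed for Theorems 1 and 2, recovers the stronger forms of the theorem given in [HM]. In particular, it gives size $\nu_{\lfloor d/2\rfloor}$ when $p$ is symmetric and $p(0)\succ0$.

### Sources of the ideas

Linearization goes back to Higman [Hi]. Obtaining convexity from direct sums, averaging over a reflection, and normalizing a semidefinite pencil are standard devices. All three occur in [HM, §§5–6], and the first also in [EW].

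Our induction multiplies a pencil by a constant matrix to make its symmetric part semidefinite, and then restricts to a kernel. This is a form of facial reduction [BW]. It has been used to test whether a pencil has full rank on all self-adjoint tuples [KPV], on tuples with positive imaginary parts [V1], and on the interior of a given free spectrahedron [HKMV, Theorem 1.4]. In those papers the domain is explicitly given in advance. The observation here is that the multiplier exists for every free convex domain, and that the induction then constructs a linear matrix inequality.

## 2. The proof

We quote only the following form of the separating hyperplane theorem [R, Theorems 11.1 and 11.3].

> If $K$ is a nonempty convex subset of a Euclidean space and $0\notin K$, then some linear functional is nonnegative on $K$ and not identically zero on $K$.

The set $K$ need not be closed. The statement follows by separating $0$ from $K$ inside the linear span of $K$.

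Identify $\mathbb R^N\otimes\mathbb R^n$ with the $N\times n$ matrices by $a\otimes b\mapsto ab^{\mathsf T}$. The inner product becomes $\langle V,V'\rangle=\operatorname{tr}(V^{\mathsf T}V')$. If $\Lambda=A_0+\sum_jA_jx_j$ is an $m\times N$ pencil and $X\in\mathbb S_n^g$, then $\Lambda(X)$ is the linear map

$$V\longmapsto\Lambda(X)[V]=A_0V+\sum_{j=1}^gA_jVX_j. \tag{1}$$

We say that $\Lambda$ is *injective on* a set if this map is injective for every $X$ in the set.

**Proposition 3.** *Let an $m\times N$ pencil $\Lambda$ be injective on a free convex domain $\mathcal C$. Then there is a monic symmetric pencil $L$ of size $N$ such that $\mathcal C\subseteq\mathcal D_L$ and $\Lambda$ is injective on $\mathcal D_L$.*

*Proof.* We use induction on $N$. For $N=0$ take the empty pencil, for which $\mathcal D_L=\mathbb S^g$. For $N\ge1$ consider the nonempty set

$$K=\bigl\{\Lambda(X)[V]\,V^{\mathsf T}\ :\ n\ge1,\ X\in\mathcal C(n),\ 0\ne V\in\mathbb R^{N\times n}\bigr\}\subseteq\mathbb R^{m\times N}.$$

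**Step 1: $K$ is convex and $0\notin K$.** Suppose the pairs $(X,V)$ and $(X',V')$ give the points $Z$ and $Z'$ of $K$, and let $0\le t\le1$. Then the tuple $X\oplus X'$ and the matrix $\begin{pmatrix}\sqrt t\,V&\sqrt{1-t}\,V'\end{pmatrix}$ give $tZ+(1-t)Z'$. So $K$ is convex.

Suppose $\Lambda(X)[V]\,V^{\mathsf T}=0$ with $X\in\mathcal C$. Let $P$ be the orthogonal projection onto the range of $V^{\mathsf T}$, so that $VP=V$ and $\Lambda(X)[V]\,P=0$. The reflection $U=2P-I$ is symmetric and orthogonal, so

$$Y=\tfrac12(X+UXU)\in\mathcal C.$$

Since $VU=V$, we have $VY_j=\tfrac12VX_j(I+U)=VX_jP$. Hence

$$\Lambda(Y)[V]=\Lambda(X)[V]\,P=0.$$

As $\Lambda(Y)$ is injective, $V=0$. Thus $0\notin K$.

**Step 2: separate.** Choose $B\in\mathbb R^{m\times N}$ such that $\langle B,\cdot\rangle$ is nonnegative and not identically zero on $K$. Define the symmetric $N\times N$ pencil

$$M=\tfrac12\bigl(B^{\mathsf T}\Lambda+\Lambda^{\mathsf T}B\bigr)=M_0+\sum_jM_jx_j .$$

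For every $X\in\mathbb S_n^g$ and every $V\in\mathbb R^{N\times n}$, the matrices $VV^{\mathsf T}$ and $VX_jV^{\mathsf T}$ are symmetric. Therefore

$$\langle M(X)[V],V\rangle=\operatorname{tr}(B^{\mathsf T}A_0VV^{\mathsf T})+\sum_j\operatorname{tr}(B^{\mathsf T}A_jVX_jV^{\mathsf T})=\bigl\langle B,\ \Lambda(X)[V]\,V^{\mathsf T}\bigr\rangle .$$

It follows that $M\ne0$, that $M\succeq0$ on $\mathcal C$, and that for every $X\in\mathbb S^g$, whether or not $X$ lies in $\mathcal C$,

$$\Lambda(X)[V]=0\quad\Longrightarrow\quad\langle M(X)[V],V\rangle=0. \tag{2}$$

**Step 3: normalize.** Since $\mathcal C(1)$ is a neighbourhood of $0$, there is $\varepsilon>0$ with $M_0\pm\varepsilon M_j\succeq0$ for all $j$. In particular $M_0\succeq0$. If $M_0u=0$, the two nonnegative numbers $u^{\mathsf T}(M_0\pm\varepsilon M_j)u$ have sum zero. Then $(M_0+\varepsilon M_j)u=0$, and so $M_ju=0$. Thus $\ker M_0\subseteq\ker M_j$ for all $j$. Because $M\neq0$, the rank $r$ of $M_0$ is at least $1$.

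Choose an invertible $S$ with $S^{\mathsf T}M_0S=I_r\oplus0$. Replace $\Lambda$ by $\Lambda S$ and $M$ by $S^{\mathsf T}MS$. This is the substitution $V\mapsto SV$, so it preserves the properties just proved and the set on which $\Lambda$ is injective. By the kernel inclusion, we now have

$$M=L_1\oplus0,$$

where $L_1$ is a monic symmetric pencil of size $r$ with $L_1\succeq0$ on $\mathcal C$.

In fact $L_1\succ0$ on $\mathcal C$. Given $X\in\mathcal C$, openness gives $0<t<1$ with $X/t\in\mathcal C$, and then $L_1(X)=tL_1(X/t)+(1-t)I\succ0$.

**Step 4: induct.** Let $\Lambda'$ consist of the last $N-r$ columns of $\Lambda$. It is injective on $\mathcal C$. By induction there is a monic symmetric pencil $L_2$ of size $N-r$ such that $\mathcal C\subseteq\mathcal D_{L_2}$ and $\Lambda'$ is injective on $\mathcal D_{L_2}$. Put $L=L_1\oplus L_2$. Then $L$ has size $N$ and $\mathcal C\subseteq\mathcal D_L$.

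Let $X\in\mathcal D_L$ and $\Lambda(X)[V]=0$. Split $V$ into its first $r$ rows $V_1$ and its remaining rows $V_2$. By (2), $\langle L_1(X)[V_1],V_1\rangle=0$, so $V_1=0$. Then $\Lambda'(X)[V_2]=0$, so $V_2=0$. ∎

**Proof of Theorem 2.** For $X\in\mathbb S_n^g$, take one unknown $u_w\in\mathbb R^\delta\otimes\mathbb R^n$ for each word of length $|w|\le d-1$. Consider the linear system

$$u_{x_jw}-(I_\delta\otimes X_j)u_w=0\qquad(1\le j\le g,\ |w|<d-1), \tag{3}$$

$$(p_\emptyset\otimes I_n)u_\emptyset+\sum_{j=1}^g\ \sum_{|w|\le d-1}(p_{x_jw}\otimes X_j)u_w=0. \tag{4}$$

It has the form $\Lambda(X)u=0$ for a pencil $\Lambda$ that depends only on $p$ and $d$ and has $\nu_{d-1}$ columns. Equations (3) say that $u_w=(I_\delta\otimes w(X))u_\emptyset$ for all $w$. Given this, (4) says that $p(X)u_\emptyset=0$. So $\Lambda(X)$ is injective exactly when $p(X)$ is invertible. Apply Proposition 3. ∎

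**Proof of Theorem 1.** Every $\mathcal D_L$ is convex, which gives one direction.

For the other, each $\mathcal D_p(n)$ is a component of an open set, hence open. The maps $(X,Y)\mapsto X\oplus Y$ and, for fixed orthogonal $U$, $X\mapsto U^{\mathsf T}XU$ are continuous, send $0$ to $0$, and preserve invertibility of $p$. They therefore send the connected sets $\mathcal D_p(n)\times\mathcal D_p(n')$ and $\mathcal D_p(n)$ into $\mathcal D_p$.

So if $\mathcal D_p$ is convex, it is a free convex domain. Theorem 2 gives $L$ of size $\nu_{d-1}$ with $\mathcal D_p\subseteq\mathcal D_L\subseteq\mathcal I_p$. Each $\mathcal D_L(n)$ is connected and contains $0$, so $\mathcal D_L\subseteq\mathcal D_p$. ∎

## 3. Complements

### Half the degree suffices when $p(0)\succ0$

**Theorem 4.** *In Theorem 1, suppose that $p$ is symmetric, $p(0)\succ0$, and $\mathcal D_p$ is convex. Then one can take $L$ of size $\nu_{\lfloor d/2\rfloor}$.*

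*Proof.* We first add one scalar equation to Proposition 3. Let $\Lambda$ be an $m\times N$ pencil and $H$ a symmetric $N\times N$ pencil. Call $V\ne0$ a *null vector at $X$* if

$$\Lambda(X)[V]=0\quad\text{and}\quad\langle H(X)[V],V\rangle=0 .$$

*Claim.* If no point of a free convex domain $\mathcal C$ has a null vector, then there is a monic symmetric pencil $L$ of size $N$ such that $\mathcal C\subseteq\mathcal D_L$ and no point of $\mathcal D_L$ has a null vector.

To prove the claim, follow the four steps above with

$$K=\bigl\{\bigl(\Lambda(X)[V]\,V^{\mathsf T},\ \langle H(X)[V],V\rangle\bigr):X\in\mathcal C,\ V\ne0\bigr\}\subseteq\mathbb R^{m\times N}\times\mathbb R .$$

1. The same direct sum shows that $K$ is convex. Passing from $X$ to $Y$ leaves the second coordinate unchanged, since $VY_jV^{\mathsf T}=VX_jPV^{\mathsf T}=VX_jV^{\mathsf T}$. So if $(X,V)$ gave the point $0$, then $V$ would be a null vector at $Y\in\mathcal C$. Hence $0\notin K$.
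2. Separation gives a pair $(B,\beta)$. The pencil $M=\frac12(B^{\mathsf T}\Lambda+\Lambda^{\mathsf T}B)+\beta H$ is nonzero and positive semidefinite on $\mathcal C$. It satisfies $\langle M(X)[V],V\rangle=0$ whenever $V$ is a null vector at some $X\in\mathbb S^g$.
3. Normalize to $M=L_1\oplus0$ as before, also replacing $H$ by $S^{\mathsf T}HS$.
4. Obtain $L_2$ by induction from $\Lambda'$ and the lower right $(N-r)\times(N-r)$ block $H'$ of $H$. A null vector at $X\in\mathcal D_{L_1\oplus L_2}$ would have $V_1=0$. Then $V_2$ would be a null vector for $(\Lambda',H')$ at $X\in\mathcal D_{L_2}$, which is impossible.

This proves the claim.

Now let $k=\lfloor d/2\rfloor$, and let $W$ be the $\nu_k\times\delta$ block column $(wI_\delta)_{|w|\le k}$. Each nonempty word $w$ of length at most $d$ has a factorization $w=a^{\mathsf T}x_jb$ with $|a|,|b|\le k$. Fix one for each $w$. Build a $\nu_k\times\nu_k$ pencil $H$ by placing $p_\emptyset$ in block $(\emptyset,\emptyset)$ and adding $p_wx_j$ to block $(a,b)$ for each such $w$. Then $p=W^{\mathsf T}HW$. Since $p$ is symmetric, we may replace $H$ by $\frac12(H+H^{\mathsf T})$.

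Let $\Lambda$ be the pencil of the equations $u_{x_jw}=(I_\delta\otimes X_j)u_w$ for $|w|<k$, with $\Lambda=0$ if $k=0$. The kernel of $\Lambda(X)$ is the range of the injective matrix $W(X)$. So the null vectors at $X$ are exactly the vectors $W(X)v$ with $v\ne0$ and $\langle p(X)v,v\rangle=0$.

By connectedness, $p\succ0$ on $\mathcal D_p$, so no point of $\mathcal D_p$ has a null vector. The claim gives $L$ of size $\nu_k$ with $\mathcal D_p\subseteq\mathcal D_L\subseteq\mathcal I_p$. As before, $\mathcal D_L=\mathcal D_p$. ∎

### Finite unions

The next statement contains the strengthened form of the main theorem in [HM, Theorem 9.5].

**Corollary 5.** *Let $p_{ij}$ be finitely many square polynomials, each invertible at $0$. Let $\mathcal E$ be either $\bigcup_i\bigcap_j\mathcal D_{p_{ij}}$ or $\bigcup_i\bigcap_j\mathcal I_{p_{ij}}$, and let $\mathcal C(n)$ be the component of $0$ in $\mathcal E(n)$. If $\mathcal C$ is convex and closed under direct sums, then $\mathcal C=\mathcal D_L$ for a monic symmetric pencil $L$.*

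*Proof.* The set $\mathcal E$ is open and invariant under orthogonal conjugation, and hence so is $\mathcal C$. Thus $\mathcal C$ is a free convex domain.

Put $p_i=\bigoplus_jp_{ij}$. Some $p_i$ is invertible on all of $\mathcal C$. Otherwise, choose for each $i$ a point $X^{(i)}\in\mathcal C$ where $p_i$ is singular. Every $p_i$ is then singular at $\bigoplus_iX^{(i)}\in\mathcal C$, contradicting $\mathcal C\subseteq\mathcal E$.

For such an $i$, Theorem 2 gives $\mathcal C\subseteq\mathcal D_L\subseteq\mathcal I_{p_i}$. The levels of $\mathcal D_L$ are connected and contain $0$. Hence $\mathcal D_L\subseteq\bigcap_j\mathcal D_{p_{ij}}\subseteq\mathcal E$, and then $\mathcal D_L\subseteq\mathcal C$. ∎

### Hermitian matrices and Kriel's formulation

The proofs also work for complex coefficients and Hermitian tuples, with unitary conjugations and Hermitian pencils $L$. Formula (1) then has $\overline{X_j}$ in place of $X_j$. In the four steps one uses adjoints for transposes, sets $Y=\frac12(X+\overline UX\overline U)$, and separates using the real inner product $\operatorname{Re}\operatorname{tr}(B^*Z)$.

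Finally, let $p$ be symmetric or Hermitian with $p(0)\succ0$, and let $\mathcal C=\{X:p(tX)\succ0\text{ for }0\le t\le1\}$ as in [Kr]. This set is open and closed under direct sums and conjugations. If it is convex, Theorem 2 gives $\mathcal C\subseteq\mathcal D_L\subseteq\mathcal I_p$. By connectedness, $p\succ0$ on $\mathcal D_L$. Since $\mathcal D_L$ contains the segment from $0$ to each of its points, $\mathcal C=\mathcal D_L$.

## References

Theorem and section numbers refer to the arXiv versions where these are listed.

[BW] J. M. Borwein and H. Wolkowicz, *Regularizing the abstract convex program*, J. Math. Anal. Appl. 83 (1981), 495–530.

[EW] E. G. Effros and S. Winkler, *Matrix convexity: operator analogues of the bipolar and Hahn–Banach theorems*, J. Funct. Anal. 144 (1997), 117–152.

[Hi] G. Higman, *The units of group-rings*, Proc. London Math. Soc. (2) 46 (1940), 231–248.

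[HKMV] J. W. Helton, I. Klep, S. McCullough and J. Volčič, *Noncommutative polynomials describing convex sets*, Found. Comput. Math. 21 (2021); arXiv:1808.06669.

[HM] J. W. Helton and S. McCullough, *Every convex free basic semi-algebraic set has an LMI representation*, Ann. of Math. 176 (2012), 979–1013; arXiv:0908.4352.

[KPV] I. Klep, J. E. Pascoe and J. Volčič, *Regular and positive noncommutative rational functions*, J. London Math. Soc. 95 (2017); arXiv:1605.03188.

[Kr] T.-L. Kriel, *An introduction to matrix convex sets and free spectrahedra*, Complex Anal. Oper. Theory 13 (2019); arXiv:1611.03103.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[V1] J. Volčič, *Stable noncommutative polynomials and their determinantal representations*, SIAM J. Appl. Algebra Geom. 3 (2019); arXiv:1807.05645.

[V2] J. Volčič, *Linear matrix pencils and noncommutative convexity*, arXiv:2407.08450 (2024).
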